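\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[A Short Proof of the Spacetime Harmonic Mass Bound]{A Short Proof of the
Spacetime Harmonic Function Bound for the Mass of 3-Dimensional Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch, Kazaras, and Khuri bounded the difference between the ADM energy and linear
momentum of a 3-dimensional exterior region from below by means of a spacetime harmonic
function. We give a short proof of their theorem under the original hypotheses, including
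the existence of the function and the case of equality. The function and its boundary
values come from a single fixed point argument. The energy is read off from an orthonormal
frame adapted to the level sets, with no change of coordinates. In the case of equality
the Einstein tensor annihilates the normal to the level sets up to quadratic terms, and
its flux through long flat cylinders then shows that the energy vanishes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(M,g,k)$ be an initial data set for the Einstein equations, consisting of a smooth
connected Riemannian 3-manifold and a smooth symmetric 2-tensor. We take $M$ to be
complete, with compact and possibly empty boundary. Writing $R$ for the scalar curvature
and $\cK=\Tr_g k$, the energy and momentum densities are
\begin{equation}
\mu=\tfrac12\left(R+\cK^2-|k|^2\right),\qquad J=\Div(k-\cK g).
\end{equation}
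Throughout, the data are asymptotically flat with one end. Thus $\mu,J\in L^1(M)$, and the
complement of a compact set carries coordinates $x\in\R^3\setminus B_1$ in which
\begin{equation}\label{af}
g_{ij}-\delta_{ij}=O_2(r^{-q}),\qquad k_{ij}=O_1(r^{-1-q}),\qquad r=|x|,
\end{equation}
for some $q>\frac12$. Here $O_l$ means that each derivative up to order $l$ gains a factor
of $r^{-1}$. Decreasing $q$ if necessary, we assume $q<1$. The ADM energy and linear
momentum are the limits of flux integrals over coordinate spheres,
\begin{equation}
E=\lim_{\rho\to\infty}\frac1{16\pi}\int_{S_\rho}(g_{ij,i}-g_{ii,j})\upsilon^j dA,\qquad
P_i=\lim_{\rho\to\infty}\frac1{8\pi}\int_{S_\rho}(k_{ij}-\cK g_{ij})\upsilon^j dA.
\end{equation}
Repeated indices are summed, and $\upsilon$ always denotes the unit normal pointing out of
the domain under consideration. In particular it points out of $M$ along $\partial M$.

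The spacetime positive mass theorem states that the dominant energy condition $\mu\ge|J|$
implies $E\ge|P|$, with equality only for slices of Minkowski space. It goes back to
Schoen and Yau \cite{SY1,SY2} and to Witten \cite{Witten}; see also \cite{EHLS}, and
\cite{BW,HKLZ} for recent work in higher dimensions. The case $E=|P|$ was treated under
additional decay assumptions by Beig and Chru\'sciel \cite{BC} and by Huang and Lee
\cite{HL}. Stern's level set method \cite{Stern} was applied to the Riemannian theorem by
Bray, Kazaras, Khuri, and Stern \cite{BKKS}. It was extended to general $k$ by Hirsch,
Kazaras, and Khuri \cite{HKK}, who obtained a lower bound for $E-|P|$ that requires no
energy condition. Their rigidity argument relies on \cite{HL}. Hirsch and Zhang \cite{HZ}
later gave one that needs no additional decay, by showing that the level sets are flat and
then verifying the Gauss and Codazzi equations with the help of Liouville's theorem. A
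survey of the method is \cite{BHKKZ}.

The aim of this note is to give a simpler proof of the main result of \cite{HKK}, whose
terminology we now recall. Let $H$ be the mean curvature of $\partial M$ with respect to
$-\upsilon$. We call $(M,g,k)$ a \emph{generalized exterior region} if $M$ is orientable,
$H_2(M,\partial M;\mathbb{Z})=0$, and each boundary component $\partial_iM$ comes with a
sign $s_i=\pm1$ for which the null expansion satisfies
\begin{equation}
\theta_i:=H+s_i\Tr_{\partial M}k\le0.
\end{equation}
This covers both the marginally trapped boundaries ($\theta_i=0$) of
\cite[Theorem 1.2]{HKK} and the weakly trapped ones discussed after that theorem. A
function $u\in C^2(M)$ is \emph{spacetime harmonic} if its spacetime Hessian
$\bar\nabla^2u=\nabla^2u+|\nabla u|k$ is trace-free, that is,
\begin{equation}\label{sh}
\Delta u+\cK|\nabla u|=0.
\end{equation}
It is \emph{admissible} if in addition it is constant on each $\partial_iM$ and
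\begin{equation}\label{adm}
\max_{\partial_iM}\,(s_i\,\partial_\upsilon u)=0.
\end{equation}
In other words, $\partial_\upsilon u$ has a prescribed sign on each component and vanishes
somewhere on it.

\begin{theorem}[\cite{HKK}]\label{main}
Let $(M,g,k)$ be a generalized exterior region, and let $\vec a\in\R^3$ be a unit vector.
\begin{enumerate}
\item There is an admissible spacetime harmonic function $u$ with
$u=\langle\vec a,x\rangle+O_2(r^{1-q})$.
\item Every such function satisfies
\begin{equation}\label{bound}
E+\langle\vec a,P\rangle\ge\frac1{16\pi}\int_M
\left(\frac{|\bar\nabla^2u|^2}{|\nabla u|}+2(\mu-|J|)|\nabla u|\right)dV.
\end{equation}
\item If $\mu\ge|J|$ then $E\ge|P|$. If moreover $E=|P|$, then $E=|P|=0$, $M$ is
diffeomorphic to $\R^3$, and $(M,g)$ embeds isometrically in Minkowski space with second
fundamental form $k$.
\end{enumerate}
\end{theorem}

The integrand in \eqref{bound} is taken to be zero on the critical set of $u$, where
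$\bar\nabla^2u$ vanishes almost everywhere.

\begin{remark}
The requirement that $\partial_\upsilon u$ vanish somewhere on each component is not
listed in the introduction of the arXiv version of \cite{HKK}. It is used in the proof
there, and it is part of the definition in \cite{BHKKZ}. It cannot be omitted. On the
Schwarzschild exterior with $k=0$ and $s_1=-1$, let $\phi$ be the decaying harmonic
function equal to $1$ on the horizon. Replacing $u$ by $u+c\phi$ with $c>0$ preserves all
the other conditions, while the right side of \eqref{bound} is unbounded as $c\to\infty$.
\end{remark}

We retain the divergence identity and the topological argument of
\cite{Stern,BKKS,HKK}, and prove both below. The other three steps are replaced.

\emph{Existence.} In \cite{HKK} the Dirichlet problem is solved by exhaustion and
barriers. The solution is then differentiated with respect to its boundary constants,
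which are found by integrating an ODE; an iterative alternative appears in \cite{AHK}.
Here the equation and condition \eqref{adm} are solved together, and the only a priori
estimate comes from the Hopf lemma.

\emph{The mass.} In \cite{BKKS,HKK} one passes to (spacetime) harmonic coordinates,
expands the boundary terms on each face of a cylinder, and expands the geodesic curvature
of the level curves beyond leading order; see also \cite{Miao}. We instead write the Gauss
curvature of the level sets near infinity as a divergence. What remains at infinity is the
field $\sum_i\nabla_{e_i}e_i$ of an orthonormal frame, whose flux is $8\pi E$. Frame
expressions for the energy are classical \cite{Witten,Bartnik}.

\emph{Rigidity.} One application of the Ricci identity shows that, when $E=|P|$, the
Einstein tensor of $g$ decays at twice the usual order in the direction $\nabla u$. The
formula for $E$ in terms of this tensor \cite{AH,Chrusciel,MT,Herzlich} then gives $E=0$.
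This takes the place of \cite{HL} and of the analysis of the level sets in \cite{HZ}. Its
closest antecedent is \cite[Theorem 3.4]{BC}, which also integrates over planes transverse
to a null direction, in harmonic coordinates and with stronger decay. Once $E=0$, linear
combinations of spacetime harmonic functions give the embedding directly. Such combinations
are used in \cite{HKK} to build a Killing development. We need neither that construction
nor any result on the topology of 3-manifolds.

Beyond textbook geometry, the proof uses linear elliptic theory, the Leray--Schauder
theorem, and a Sobolev version of Sard's theorem. The construction of an exterior region
from data of arbitrary topology \cite[Proposition 2.1]{HKK} is a separate statement, which
is neither used nor reproved here.

\section{The Integral Inequality}\label{sec2}

In this section $u$ is any function as in Theorem \ref{main}(1). We identify vectors with
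1-forms, write $k(V)=k(V,\cdot)$, and set
\begin{equation}
f=|\nabla u|,\qquad U=\{f>0\}.
\end{equation}
Since $\Delta u=-\cK f$ is locally Lipschitz and the boundary data are constant, elliptic
regularity shows that $u\in W^{3,p}_{loc}$ up to the boundary for all $p<\infty$, and that
$u$ is smooth on $U$. On $U$ let $\nu=\nabla u/f$, let $K$ be the Gauss curvature of the
level sets $\Sigma_t=u^{-1}(t)$, and define
\begin{equation}
Y=\nabla f+k(\nabla u),\qquad
Q=\frac{|\bar\nabla^2u|^2}{2f}+\big(\mu+J(\nu)\big)f.
\end{equation}
We put $Q=0$ outside $U$. The following identity is from \cite{HKK}.

\begin{lemma}\label{identity}
On $U$ we have $\Div Y=Q-Kf$.
\end{lemma}

\begin{proof}
The second fundamental form and mean curvature of the level sets satisfy
\[
f^2|II|^2=|\nabla^2u|^2-2|\nabla f|^2+\nu(f)^2,\qquad fH_\Sigma=\Delta u-\nu(f).
\]
Insert these and the Gauss equation $2\Ric(\nu,\nu)=R-2K+H_\Sigma^2-|II|^2$ into Bochner's
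formula $f\Delta f=|\nabla^2u|^2-|\nabla f|^2+f^2\Ric(\nu,\nu)+f\nu(\Delta u)$. Using
\eqref{sh} in the second line, we obtain
\begin{align*}
2f\Delta f&=|\nabla^2u|^2+(R-2K)f^2+(\Delta u)^2-2\nu(f)\Delta u+2f\nu(\Delta u)\\
&=|\nabla^2u|^2+\big(R-2K+\cK^2-2\nu(\cK)\big)f^2.
\end{align*}
Adding $2f\Div(k(\nabla u))=2f\langle k,\nabla^2u\rangle+2f^2(\Div k)(\nu)$ and completing
the square gives $2f\Div Y=|\bar\nabla^2u|^2+2(\mu+J(\nu)-K)f^2$.
\end{proof}

Let $M_\rho$ be the compact region bounded by $S_\rho$ and $\partial M$, with $\rho$ so
large that $S_\rho\subset U$.

\begin{prop}\label{integral}
The function $Q-Kf$ is integrable on $M_\rho\cap U$, and
\begin{equation}
\int_{M_\rho\cap U}(Q-Kf)\,dV\le\int_{S_\rho}\langle Y,\upsilon\rangle\,dA.
\end{equation}
\end{prop}

\begin{proof}
As in \cite{Stern}, let $f_\varepsilon=\sqrt{f^2+\varepsilon}$, and put
$Y_\varepsilon=\nabla f_\varepsilon+k(\nabla u)\in W^{1,p}_{loc}$. We have
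$|\nabla f_\varepsilon|\le|\nabla^2u|$, so almost everywhere on $M_\rho$
\[
f_\varepsilon\Delta f_\varepsilon=|\nabla^2u|^2-|\nabla f_\varepsilon|^2
+\Ric(\nabla u,\nabla u)+\langle\nabla u,\nabla\Delta u\rangle\ge-Cf.
\]
Hence $\Div Y_\varepsilon$ is bounded below on $M_\rho$, uniformly in $\varepsilon$. It
converges to $Q-Kf$ pointwise on $U$. It vanishes almost everywhere outside $U$, because
$\nabla^2u=0$ almost everywhere on $\{\nabla u=0\}$. By Fatou's lemma and the divergence
theorem,
\[
\int_{M_\rho\cap U}(Q-Kf)\,dV\le\liminf_{\varepsilon\to0}
\int_{S_\rho\cup\partial M}\langle Y_\varepsilon,\upsilon\rangle\,dA.
\]
On $S_\rho$ we have $Y_\varepsilon\to Y$ uniformly. On $\partial_iM$ admissibility gives
$\nabla u=-s_if\upsilon$, and so
$\nabla^2u(\upsilon,\upsilon)=\Delta u+H\partial_\upsilon u=-(\cK+s_iH)f$. Therefore
\[
\langle Y_\varepsilon,\upsilon\rangle
=(H+s_i\cK)\frac{f^2}{f_\varepsilon}-s_ik(\upsilon,\upsilon)f
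\;\longrightarrow\;\theta_if\le0
\]
uniformly on $\partial_iM$. This proves the inequality. The integrand is bounded below, so
integrability follows.
\end{proof}

\section{Existence of Admissible Spacetime Harmonic Functions}\label{sec3}

Extend $r$ to a smooth function $r\ge1$ on $M$ and fix $\alpha\in(0,1)$. Let
$C^{l,\alpha}_\beta$ be the usual weighted H\"older space of functions of order $r^\beta$.
We use three standard facts.

\begin{enumerate}
\item[(a)] The map $z\mapsto(\Delta z,z|_{\partial M})$ from $C^{2,\alpha}_\beta$ to
$C^{0,\alpha}_{\beta-2}\times C^{2,\alpha}(\partial M)$ is an isomorphism for $-1<\beta<0$
and is surjective for $0<\beta<1$.
\item[(b)] If $\mathcal F$ is a continuous compact map of a Banach space into itself, and
the solutions of $w=\sigma\mathcal F(w)$, $\sigma\in[0,1]$, form a bounded set, then
$\mathcal F$ has a fixed point \cite[Theorem 11.3]{GT}.
\item[(c)] The strong maximum principle and the Hopf lemma
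\cite[Theorem 3.5, Lemma 3.4]{GT} hold for $\Delta w+\sigma\cK|\nabla w|=0$, since this
may be read as a linear equation with bounded drift and no zeroth order term.
\end{enumerate}
For (a) with empty boundary see \cite[Appendix A]{Lee}, and \cite{Bartnik} for the Sobolev
version. If there is a boundary, fill it in, solve on the resulting manifold, and correct
the boundary values with a decaying harmonic function. The latter is obtained by
exhaustion, using as a barrier the positive decaying solution of $\Delta b=-r^{\beta-2}$,
$-1<\beta<0$, on the filled manifold.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Both $\cK$ and $\Delta\langle\vec a,x\rangle$ are $O_1(r^{-1-q})$. By (a) there is thus a
function $v=\langle\vec a,x\rangle+O_2(r^{1-q})$ with $\Delta v=-\cK$ and
$v|_{\partial M}=0$. As in \cite{HKK}, we look for $u$ in the form $v+w$.

Let $\mathcal B$ be the Banach space of functions $w\in C^2(M)$ which take a constant
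value $c_i(w)$ on each $\partial_iM$ and have finite norm
$\|w\|=\sup(|w|+r|\nabla w|+r^2|\nabla^2w|)$. For any $C^1$ function $z$ put
\[
m_i(z)=s_i\max_{\partial_iM}\,(s_i\,\partial_\upsilon z).
\]
This is one of the values of $\partial_\upsilon z$ on $\partial_iM$, and it is continuous
and positively homogeneous in $z$. Define $\mathcal F(w)$ to be the solution
$z\in C^{2,\alpha}_{1-2q}$ of
\begin{equation}\label{fixed}
\Delta z=\cK\big(1-|\nabla(v+w)|\big),\qquad z|_{\partial_iM}=c_i(w)-m_i(v+w).
\end{equation}
If $w$ is a fixed point, then $u=v+w$ satisfies \eqref{sh} and \eqref{adm} and has the
required asymptotics.

The function $1-|\nabla(v+w)|$ is bounded by $C(1+\|w\|)r^{-q}$, and its local Lipschitz
constant is bounded by $C(1+\|w\|)r^{-1-q}$. So the source in \eqref{fixed} lies in
$C^{0,\alpha}_{-1-2q}$. Since $-1<1-2q<0$, fact (a) shows that $\mathcal F$ is well defined
and
\begin{equation}\label{linear}
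\|\mathcal F(w)\|_{C^{2,\alpha}_{1-2q}}\le C(1+\|w\|).
\end{equation}
By the Arzel\`a--Ascoli theorem, $C^{2,\alpha}_{1-2q}$ is compactly embedded with respect
to $\|\cdot\|$. Hence $\mathcal F:\mathcal B\to\mathcal B$ is compact. It is also
continuous: if $w_j\to w$, every subsequential limit of $\mathcal F(w_j)$ solves
\eqref{fixed} and therefore equals $\mathcal F(w)$.

It remains to check the bound in (b). Suppose that $w_j=\sigma_j\mathcal F(w_j)$ with
$\|w_j\|\to\infty$. By \eqref{linear}, along a subsequence $\sigma_j\to\sigma\in[0,1]$ and
$w_j/\|w_j\|\to w$ in $\mathcal B$, where $\|w\|=1$ and $w=O(r^{1-2q})$. Dividing the
equations for $w_j$ by $\|w_j\|$ and passing to the limit yields
\begin{equation}\label{limit}
\Delta w+\sigma\cK|\nabla w|=0,\qquad(1-\sigma)c_i(w)+\sigma m_i(w)=0.
\end{equation}
As $w$ is nonzero and decays, it has a positive maximum or a negative minimum. By (c) this
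is attained on some $\partial_iM$, and $\partial_\upsilon w$ has the same strict sign as
$c_i(w)$ at every point of that component. Then so does $m_i(w)$, which contradicts
\eqref{limit}.
\end{proof}

\section{The Total Curvature of the Level Sets}\label{sec4}

We return to an arbitrary $u$ as in Theorem \ref{main}(1). Rotate the coordinates so that
$\vec a=(1,0,0)$, and write $x'=(x^2,x^3)$. Choose $r_0$ so that for $r\ge r_0$ we have
$\partial_1u>\frac12$ and the fields $\nabla u,\partial_2,\partial_3$ are independent.
The Gram--Schmidt process turns them into a smooth orthonormal frame with
\begin{equation}\label{frame}
e_1=\nu,\qquad e_i=\partial_i+O_1(r^{-q}).
\end{equation}
Let $\eta$ be a cutoff function supported in $\{r>r_0\}$ and equal to $1$ for $r\ge2r_0$.
Using the connection and divergence of the level sets, define
\begin{equation}
T=\eta\left(\nabla^\Sigma_{e_2}e_2+\nabla^\Sigma_{e_3}e_3\right)=O(r^{-1-q}),\qquad
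\widehat K=K-\Div_\Sigma T.
\end{equation}
Where $\eta=1$ we have $T=\omega(e_2)e_3-\omega(e_3)e_2$ with
$\omega=\langle\nabla e_2,e_3\rangle$, and the structure equation reads
$\Div_\Sigma T=-d\omega(e_2,e_3)=K$. Thus $\widehat K$ vanishes for $r\ge2r_0$.

\begin{prop}\label{levels}
If $t$ is a regular value of $u$, then $\Sigma_t$ is connected and noncompact, and
\begin{equation}
\int_{\Sigma_t}\widehat K\,dA=2\pi\big(\chi(\Sigma_t)-1\big)\le0.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{adm} the boundary values of $u$ are critical values, so $\Sigma_t$ does not meet
$\partial M$. Suppose that it has a compact component $S$. As $[S]=0$ in
$H_2(M,\partial M;\mathbb{Z})$, no loop crosses $S$ exactly once, and so $S$ separates
$M$. One of the two sides has compact closure $D$, because $M$ has one end. The function
$u$ is not constant on $D$, so one of its extreme values there differs from $t$. By (c)
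this value is attained on some $\partial_iM\subset D$, and $\partial_\upsilon u$ vanishes
nowhere on that component. This contradicts \eqref{adm}.

Along each line parallel to the $x^1$-axis with $|x'|\ge r_0$, the function $u$ increases
strictly from $-\infty$ to $\infty$. Hence $\Sigma_t\cap\{|x'|\ge r_0\}$ is a graph
$x^1=\psi(x')$. The rest of $\Sigma_t$ is bounded, since $u=x^1+O(r^{1-q})$. Every
component is noncompact and must therefore contain this graph. So $\Sigma_t$ is connected
with one annular end, and $\chi(\Sigma_t)\le1$.

Implicit differentiation gives $\partial\psi=O_1(|x'|^{-q})$, so the metric of the graph
is $\delta+O_1(|x'|^{-q})$ in the coordinates $x'$. The curve $|x'|=\rho$ in $\Sigma_t$
therefore has total geodesic curvature $2\pi+O(\rho^{-q})$, and the flux of $T$ across it
is $O(\rho^{-q})$. Apply the Gauss--Bonnet and divergence theorems to the region it
encloses, and let $\rho\to\infty$.
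\end{proof}

\section{Proof of the Mass Lower Bound}\label{sec5}

Since $T$ is tangent to the level sets and $f\nabla_\nu\nu=\nabla f-\nu(f)\nu$, we have
$f\langle\nabla_\nu T,\nu\rangle=-T(f)$. Consequently (compare \cite{Hirsch})
\begin{equation}\label{divT}
\Div(fT)=f\Div_\Sigma T=(K-\widehat K)f.
\end{equation}
Adding $fT$ to $Y$ thus replaces $K$ by the compactly supported function $\widehat K$ in
Lemma \ref{identity}. It also produces the ADM integrand.

\subsection{The flux at infinity}

\begin{lemma}\label{flux}
We have $\displaystyle\lim_{\rho\to\infty}\int_{S_\rho}\langle Y+fT,\upsilon\rangle\,dA
=8\pi(E+P_1)$.
\end{lemma}

\begin{proof}
For $r\ge2r_0$ let $W=\sum_{i=1}^3\nabla_{e_i}e_i=\nabla_\nu\nu-H_\Sigma\nu+T$. The
formulas above for $\nabla_\nu\nu$ and $H_\Sigma$ give $fW=\nabla f-(\Delta u)\nu+fT$. By
\eqref{sh},
\begin{equation}\label{split}
Y+fT=fW+(k-\cK g)(\nabla u).
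\end{equation}
Terms of order $r^{-1-2q}$ contribute no flux in the limit, as $q>\frac12$. We may
therefore replace $f$ by $1$, $\nabla u$ by $\partial_1$, and $\upsilon$, $dA$ by their
Euclidean counterparts. The last term of \eqref{split} then contributes $8\pi P_1$.

Write $e_i=\partial_i+A_{ij}\partial_j$, with $A=O_1(r^{-q})$ by \eqref{frame}.
Orthonormality implies $A_{ij}+A_{ji}=\delta_{ij}-g_{ij}+O_1(r^{-2q})$. Hence, modulo
$O(r^{-1-2q})$,
\[
W^j=\partial_iA_{ij}+g_{ij,i}-\tfrac12g_{ii,j}
=\tfrac12(g_{ij,i}-g_{ii,j})+\tfrac12\partial_i(A_{ij}-A_{ji}).
\]
The final term is a Euclidean curl, so it has no flux through $S_\rho$. Thus $W$
contributes $8\pi E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}

For $\rho>2r_0$, Proposition \ref{integral} and \eqref{divT} show that $Q-\widehat Kf$ is
integrable on $M_\rho\cap U$, and that
\begin{equation}\label{almost}
\int_{M_\rho\cap U}(Q-\widehat Kf)\,dV\le\int_{S_\rho}\langle Y+fT,\upsilon\rangle\,dA.
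\end{equation}
Since $Q$ is bounded below on $M_\rho$, the negative part of $\widehat Kf$ is integrable,
and the coarea formula applies to it. Moreover almost every $t$ is a regular value of $u$,
because Sard's theorem holds for functions of three variables of class $W^{3,p}_{loc}$
with $p>3$ \cite[Theorem 5]{Figalli}. Proposition \ref{levels} then gives
\[
\int_{M_\rho\cap U}\widehat Kf\,dV=\int_\R\int_{\Sigma_t}\widehat K\,dA\,dt\le0.
\]
Add this to \eqref{almost} and let $\rho\to\infty$. The first term of $Q$ is nonnegative
and the second is integrable on $M$, so Lemma \ref{flux} yields
\begin{equation}\label{sharp}
\int_MQ\,dV\le8\pi\big(E+\langle\vec a,P\rangle\big).
\end{equation}
As $J(\nu)\ge-|J|$, this implies \eqref{bound}. \qed

\section{The Case of Equality}\label{sec6}

Assume from now on that $\mu\ge|J|$. Choosing $\vec a$ with
$\langle\vec a,P\rangle=-|P|$ in parts (1) and (2) gives $E\ge|P|$. We first record what
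equality means for $u$.

\begin{lemma}\label{parallel}
If $E+\langle\vec a,P\rangle=0$, then $\partial M=\emptyset$, the function $u$ has no
critical points, and
\begin{equation}\label{over}
\nabla^2u=-fk,\qquad\nabla f=-k(\nabla u),\qquad J=-\mu\nu.
\end{equation}
\end{lemma}

\begin{proof}
Both terms of $Q$ are nonnegative, so by \eqref{sharp} both vanish on $U$. This gives the
first equation on $U$, and the second follows from $\nabla f=\nabla^2u(\nu)$. The third
follows from $J(\nu)=-\mu$ and $|J|\le\mu$. In particular $|\nabla\log f|\le|k|$ on $U$,
so $f$ cannot reach zero along a path starting in $U$. Hence $U=M$, and \eqref{adm} then
excludes any boundary.
\end{proof}

Let $G=\Ric-\frac12Rg=O(r^{-2-q})$, and let $X=x^i\partial_i$ on the end. Since
$\Div G=0$ and $\nabla X=\mathrm{Id}+O(r^{-q})$, we have
\begin{equation}\label{bianchi}
\Div(G(X))=-\tfrac12R+O(r^{-2-2q})=-\mu+O(r^{-2-2q})\in L^1.
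\end{equation}
We will use the well-known formula \cite{AH,Chrusciel,MT}
\begin{equation}\label{einstein}
\lim_{\rho\to\infty}\int_{S_\rho}G(X,\upsilon)\,dA=-8\pi E,
\end{equation}
which holds for any data as in Section \ref{sec1}. Herzlich's proof \cite{Herzlich} is
brief. Interpolate on $\rho/2\le r\le\rho$ between the Euclidean metric inside and $g$
outside, keeping the bounds \eqref{af}. Then integrate the first equality of
\eqref{bianchi} for the new metric over $B_\rho\subset\R^3$, using the expansion
$R=\partial_j(g_{ij,i}-g_{ii,j})+O(r^{-2-2q})$. The errors total $O(\rho^{1-2q})$.

\begin{prop}\label{zero}
If $E=|P|$, then $E=|P|=0$.
\end{prop}

\begin{proof}
Rotate the coordinates so that $P_1=-|P|$, and apply Lemma \ref{parallel} with
$\vec a=(1,0,0)$. By the Ricci identity and \eqref{over},
\[
f\Ric(\nu)=\Div\big(\nabla^2u-(\Delta u)g\big)=-\Div\big(f(k-\cK g)\big)
=f\big(\mu\nu+O(|k|^2)\big).
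\]
Since $\mu=\frac12R+O(|k|^2)$, this says that
\begin{equation}\label{key}
G(\nu)=O(|k|^2)=O(r^{-2-2q}).
\end{equation}

Consider the flat cylinder $\{|x^1|\le L,\ |x'|\le L^2\}$ for large $L$. It contains the
ball of radius $L$, so by \eqref{bianchi} and \eqref{einstein} the flux of $G(X)$ through
its boundary tends to $-8\pi E$ as $L\to\infty$. The lateral surface has area $O(L^3)$,
and on it $G(X)=O(L^{-2-2q})$. Its contribution is therefore $O(L^{1-2q})$. On the two
discs $\upsilon=\pm\nu+O(r^{-q})$, so \eqref{key} gives $G(X,\upsilon)=O(r^{-1-2q})$.
Their contribution is at most
\[
C\int_{\R^2}\big(L^2+|x'|^2\big)^{-\frac12-q}dx'=O(L^{1-2q}).
\]
Both contributions tend to zero, and hence $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $E=|P|$. By Proposition \ref{zero}, Lemma \ref{parallel} applies to every
unit vector $\vec a$. For the corresponding function $u$, the pair $(n,y)=(-f,u)$ solves
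the linear system
\begin{equation}\label{system}
\nabla^2y=nk,\qquad\nabla n=k(\nabla y),
\end{equation}
and $(n,\nabla y)\to(-1,\vec a)$ at infinity. These limits span $\R^4$. Taking linear
combinations, we obtain solutions $(n^\gamma,y^\gamma)$, $\gamma=0,1,2,3$, for which the
vectors $\xi^\gamma=(n^\gamma,\nabla y^\gamma)$ tend to the standard basis of $\R^4$.

Give $\R\oplus TM$ the Lorentzian product $-nn'+g(V,V')$. Differentiating and using
\eqref{system} shows that each $\langle\xi^\gamma,\xi^{\gamma'}\rangle$ is constant. So
the $\xi^\gamma$ form an orthonormal basis at every point, with $\xi^0$ timelike. Regard
$\Phi=(y^0,\dots,y^3)$ and $\mathbf n=(n^0,\dots,n^3)$ as maps into Minkowski space.
Expanding the vectors $(0,V)$ and $(1,0)$ in this basis gives
\[
\langle d\Phi,d\Phi\rangle=g,\qquad\langle\mathbf n,d\Phi\rangle=0,\qquad
\langle\mathbf n,\mathbf n\rangle=-1.
\]
Thus $\Phi$ is an isometric immersion with unit normal $\mathbf n$, which is future
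pointing because $n^0\to1$. By \eqref{system} its second fundamental form is
$\langle d\mathbf n,d\Phi\rangle=-\langle\mathbf n,\nabla^2\Phi\rangle=k$.

Finally, $(y^1,y^2,y^3):M\to\R^3$ is a local isometry for the metric $g+(dy^0)^2$. This
metric is complete since it dominates $g$, and $M$ has no boundary. The map is therefore a
covering of $\R^3$, and hence a diffeomorphism. It follows that $M\cong\R^3$ and that
$\Phi$ embeds $M$ as an entire spacelike graph.
\end{proof}

\end{document}
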